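\documentclass[a4paper,11pt,leqno]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem*{remarks}{Remarks}
\newcommand{\R}{\mathbb{R}}
\newcommand{\clin}{c_{\mathrm{lin}}}
\newcommand{\ctail}{c_{\mathrm{tail}}}
\newcommand{\cvar}{c_{\mathrm{var}}}
\newcommand{\cdec}{c_{\mathrm{decay}}}
\newcommand{\Hul}{H^1_{\mathrm{ul}}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}

\title{Pushed invasion from slowly decaying initial conditions\\ in parabolic gradient systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For systems $u_t=-\nabla V(u)+u_{xx}$ on the real line, Oliver-Bonafoux and Risler proved global convergence towards pushed fronts invading a critical point of $V$ at a speed $c$ above the linear spreading speed. Their theorem requires the solution to approach the critical point at an exponential rate greater than $c/2$. They asked whether the smaller rate known to suffice for scalar equations, at which the energy in the travelling frame is infinite, also suffices for systems. We prove that it does. When the critical point is unstable we go further and obtain a criterion which covers the threshold rate: invasion occurs through pushed fronts as soon as the solution outruns the linear evolution of the modulus of its initial condition. This condition is also necessary if the tail of the initial condition lies in a cone around a most unstable direction. Finally, we show that exponential tails at or below the threshold rate still lead to convergence towards travelling fronts, which need not be pushed. No genericity or spectral stability is assumed. The proofs rely on energies truncated at a moving point.
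\end{abstract}

\tableofcontents

\section{Introduction and statements of the main results}

\subsection{System, invaded critical point}
This paper is about the system
\begin{equation}\label{sys}
u_t=-\nabla V(u)+u_{xx},\qquad x\in\R,\quad t\ge0,\quad u(x,t)\in\R^d,
\end{equation}
for a potential $V\in C^2(\R^d,\R)$ such that
\begin{equation}\label{hyp}
\liminf_{|v|\to\infty}\frac{v\cdot\nabla V(v)}{|v|^2}>0,\qquad \nabla V(0)=0,\qquad V(0)=0 .
\end{equation}
The first condition is only used to ensure that solutions are global and bounded, so that placing the invaded critical point at the origin is no restriction. Throughout, a \emph{solution} has an initial condition $u_0$ which belongs to the uniformly local space $\Hul(\R,\R^d)$ and tends to $0$ as $x\to+\infty$.

Let $\mu_1$ be the least eigenvalue of $D^2V(0)$, and set
\[
a=\max(0,-\mu_1),\qquad \clin=2\sqrt a .
\]
The quantity $\clin$ is the linear spreading speed. Theorems \ref{thm:crit} and \ref{thm:exp} use the additional hypothesis
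\begin{equation}\label{hold}
\tag{H}
\mu_1<0,\quad\text{and $D^2V$ is H\"older continuous in a neighbourhood of $0$.}
\end{equation}

\subsection{Invasion through profiles of pushed fronts}
The \emph{profile of a front} invading $0$ at a speed $c>0$ is a bounded nonconstant solution $\phi:\R\to\R^d$ of
\begin{equation}\label{ode}
\phi''+c\phi'=\nabla V(\phi)
\end{equation}
which tends to $0$ at $+\infty$. The front is \emph{pushed} if $\phi(\xi)=o(e^{-c\xi/2})$ as $\xi\to+\infty$.

\begin{definition}[invasion through pushed fronts]\label{def:inv}
A solution $u$ \emph{invades $0$ through pushed fronts at the speed $c$} if there is a $C^1$ function $\tilde x$, with $\tilde x'(t)\to c$, having the following property. Every sequence $t_n\to+\infty$ has a subsequence along which $u(\tilde x(t_n)+\cdot,t_n)$ converges, uniformly on each half-line $[-L,+\infty)$, to the profile of a pushed front of speed $c$.
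\end{definition}

When we prove such an invasion, $\tilde x(t)$ is the last point where $|u(\cdot,t)|$ equals $\delta$, and $\delta$ can be taken arbitrarily small. Each limit profile is then determined by its value at $0$, through the steep stable manifold of the origin, and one recovers the formulation of \cite[Section~1.4]{OR}.

\subsection{Energy in a travelling frame and the decay condition}
Let $H^1_c$ be the space of functions $w$ such that $e^{cx/2}w$ and $e^{cx/2}w'$ are square integrable. For bounded $w$ in this space, set
\[
\mathcal E_c[w]=\int_\R e^{cx}\Bigl(\tfrac12|w'|^2+V(w)\Bigr)dx .
\]
Given a solution $u$, let $\cdec[u]$ be the supremum of the speeds $c$ such that $u(\cdot,t)\in H^1_c$ for some $t$. Let $\cvar[u]$ be the supremum of those for which, in addition, $\mathcal E_c[u(\cdot,t)]<0$. The main result of Oliver-Bonafoux and Risler \cite[Theorem~1]{OR} states that if
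\begin{equation}\label{OR}
\clin<\cvar[u]<\cdec[u],
\end{equation}
then $u$ invades $0$ through pushed fronts at the speed $c=\cvar[u]$.

The second inequality in \eqref{OR} demands an exponential decay rate greater than $c/2$. For scalar monostable equations, Rothe \cite{Ro} only needs a rate greater than
\[
\lambda_c=\frac c2-\sqrt{\frac{c^2}4-a}\,.
\]
The fourth remark of \cite[Section~1.7]{OR} asks what happens for systems between these two rates.

\subsection{Upper invasion speed, tail speed, linear majorant}
Between the rates $\lambda_c$ and $c/2$ the energy $\mathcal E_c$ is not defined, so the variational speed has to be replaced. We use the \emph{upper invasion speed}
\[
c_+[u]=\inf\Bigl\{s>0:\ \sup_{x\ge st}|u(x,t)|\to0\text{ as }t\to+\infty\Bigr\}\in[0,+\infty].
\]
If $u$ invades $0$ through pushed fronts at the speed $c$, then $c=c_+[u]$. For $\lambda>0$, the \emph{tail speed} is
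\[
\ctail(\lambda)=\inf_{0<\lambda'\le\lambda}\Bigl(\lambda'+\frac a{\lambda'}\Bigr)
=\begin{cases}\lambda+a/\lambda&\text{if }\lambda<\sqrt a,\\ \clin&\text{otherwise.}\end{cases}
\]
For $c>\clin$, the inequality $c>\ctail(\lambda)$ is equivalent to Rothe's condition $\lambda>\lambda_c$.

Let $G_t(x)=(4\pi t)^{-1/2}e^{-x^2/4t}$. The \emph{linear majorant} of $u$ is the function
\[
Z(\cdot,t)=e^{at}\,G_t*|u_0| .
\]
It bounds the modulus of the solution of the linearized system with the same initial condition.

\begin{definition}[outrunning the linear majorant]\label{def:out}
A solution $u$ \emph{outruns its linear majorant} if there is a function $t\mapsto x(t)$ such that $x(t)/t$ has a finite limit greater than $\clin$, and
\[
\liminf_{t\to+\infty}|u(x(t),t)|>0,\qquad \lim_{t\to+\infty}Z(x(t),t)=0 .
\]
\end{definition}

\subsection{Main results}
Hypothesis \eqref{hyp} is assumed in all statements. The first theorem answers the question of \cite{OR}.

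\begin{theorem}[global convergence under Rothe's decay condition]\label{thm:main}
Let $\lambda>0$, and let $u$ be a solution such that $u_0(x)=O(e^{-\lambda x})$ as $x\to+\infty$. If
\[
c_+[u]>\ctail(\lambda),
\]
then $c_+[u]$ is finite and $u$ invades $0$ through pushed fronts at the speed $c_+[u]$.
\end{theorem}

The next two statements allow this hypothesis to be checked on the initial condition.

\begin{proposition}[lower semi-continuity of the invasion speed]\label{prop:lsc}
Let $u^n$ and $u$ be solutions such that $u_0^n\to u_0$ pointwise and $|u^n_0(x)|\le K\min(1,e^{-\lambda x})$, with $K$ and $\lambda>0$ independent of $n$. If $c_+[u]>\ctail(\lambda)$, then $\liminf_n c_+[u^n]\ge c_+[u]$.
\end{proposition}

\begin{corollary}[negative energy]\label{cor:energy}
Let $c_0>\clin$, let $w_0\in\Hul\cap H^1_{c_0}$ satisfy $\mathcal E_{c_0}[w_0]<0$, and let $\lambda>0$ satisfy $\lambda\ge\lambda_{c_0}$. There exists $\eps>0$ such that every solution with
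\[
|u_0(x)-w_0(x)|\le\eps\min(1,e^{-\lambda x})\quad\text{for all }x
\]
invades $0$ through pushed fronts, at a speed greater than $c_0$. In particular, the first inequality in \eqref{OR} alone implies invasion through pushed fronts.
\end{corollary}

The second theorem covers the threshold rate and gives a necessary and sufficient condition.

\begin{theorem}[characterization of pushed invasion]\label{thm:crit}
Assume \eqref{hold}, and let $u$ be a solution.
\begin{enumerate}
\item If $u$ outruns its linear majorant, then it invades $0$ through pushed fronts, at a speed greater than $\clin$.
\item Conversely, suppose that $u$ invades $0$ through pushed fronts at a speed $c>\clin$. Suppose also that, for some $\eta_0>0$ and some unit eigenvector $v_1$ of $D^2V(0)$ for the eigenvalue $\mu_1$,
\begin{equation}\label{cone}
u_0(x)\cdot v_1\ge\eta_0|u_0(x)|\quad\text{for all large }x .
\end{equation}
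Then $u$ outruns its linear majorant, and $\int_0^{\infty}e^{\lambda x}|u_0(x)|\,dx<\infty$ for every $\lambda<\lambda_c$.
\end{enumerate}
\end{theorem}

The third theorem makes no assumption on the speed of the solution. It describes what replaces pushed invasion when an exponential tail is too slow.

\begin{theorem}[exponential tails with any slow rate]\label{thm:exp}
Assume \eqref{hold}. Let $0<\lambda<\sqrt a$ and $c=\lambda+a/\lambda$. Let $u$ be a solution such that, for some $\lambda_1>\lambda$ and $A\in\R^d$,
\[
u_0(x)=Ae^{-\lambda x}+O(e^{-\lambda_1x})\quad\text{as }x\to+\infty .
\]
Suppose that the orthogonal projection $A_1$ of $A$ onto $\ker(D^2V(0)-\mu_1)$ is nonzero. Then one of the following holds.
\begin{enumerate}
\item $c_+[u]>c$, and $u$ invades $0$ through pushed fronts.
\item $c_+[u]=c$, and there is a function $\hat x(t)\ge ct$, with $\hat x(t)/t\to c$, having the following property. Every sequence $t_n\to+\infty$ has a subsequence along which $\hat x(t_n)-ct_n$ has a limit $\ell\in[0,+\infty]$ and $u(\hat x(t_n)+\cdot,t_n)$ converges, uniformly on each half-line $[-L,+\infty)$, to the profile $\phi$ of a front of speed $c$. This front is pushed if $\ell=+\infty$. Otherwise $e^{\lambda(\xi+\ell)}\phi(\xi)\to A_1$ as $\xi\to+\infty$.
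\end{enumerate}
In particular, if no pushed front has a speed greater than or equal to $c$, then $u(ct+\cdot,t)$ approaches the set of profiles of fronts of speed $c$ such that $e^{\lambda\xi}\phi(\xi)\to A_1$.
\end{theorem}

\begin{remarks}
\begin{enumerate}
\item By conclusion 2 of Theorem \ref{thm:crit}, the rate $\lambda_c$ cannot be lowered for any potential satisfying \eqref{hold}. At the rate $\lambda_c$ itself, pushed invasion may or may not occur (Appendix \ref{app}). The strict inequality in Theorem \ref{thm:main} is therefore needed.
\item For $d=1$, condition \eqref{cone} means that $u_0$ does not change sign near $+\infty$. Some condition of this kind is necessary for the converse. Indeed, adding an uncoupled component $v_t=v_{xx}-v$ with a slowly decaying initial condition does not affect the invasion, but makes $Z$ large.
\item As in \cite{OR}, the convergence is towards a set of profiles, and we do not claim that this set is a single point for every potential. For $\mu_1=0$, Theorem \ref{thm:main} allows every exponential rate, but tails that decay more slowly than any exponential are not treated.
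\end{enumerate}
\end{remarks}

\subsection{Short historical review}
For scalar equations, convergence to pushed fronts is due to Stokes \cite{St} and Rothe \cite{Ro}, and the selection of faster fronts by slow tails was studied by Uchiyama \cite{Uc}, among others. Kiyono \cite{Ki} has recently treated several space dimensions under Rothe's decay condition. These works compare solutions with translates of a front, which is not possible for \eqref{sys}. Without a comparison principle, spectral hypotheses give local stability in weighted spaces, following Sattinger \cite{Sa}; see the review \cite{AHS}, and \cite{ACR} for pushed pattern-forming fronts.

Energies in travelling frames appear in the work of Fife and McLeod \cite{FM} and were studied systematically by Muratov \cite{Mu}. They yield global convergence when the invaded state is stable \cite{GR,Ri,GJ}, and in the pushed case \cite{Lu,OR}. Existence of a pulled or pushed front for \eqref{sys} is proved in \cite{OR2}. To our knowledge, \cite[Theorem~1]{OR} is the strongest earlier global result on the pushed invasion of an unstable state for \eqref{sys}.

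Several ideas below come from these papers. Truncating the energy at a moving point goes back to \cite{FM} and \cite{Ri}. The remark that a nonconstant solution cannot be stationary in two different frames is used in \cite{GR}. The Lipschitz dependence on the speed of the energy normalized at the invasion point, and the need to control the drift of that point, are ideas of Gallay and Joly \cite{GJ}, which are also central in \cite{OR}. Correcting a linear solution by one of its powers is a classical device for KPP equations.

\section{Preliminaries}
The letter $C$ denotes positive constants which do not depend on $x$ and $t$. Statements about derivatives of Lipschitz functions hold outside a null set.

\subsection{Bounds and compactness}
By \eqref{hyp} and the maximum principle for $|u|^2$, a solution is bounded in terms of $V$ and $\sup|u_0|$. Let $M$ be a Lipschitz constant of $\nabla V$ on a ball centred at $0$ and containing its values. Then
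\begin{equation}\label{rough}
|u(\cdot,t)|\le e^{Mt}\,G_t*|u_0|,
\end{equation}
and the same inequality holds for the difference of two solutions. In particular, $u(x,t)\to0$ as $x\to+\infty$, uniformly on bounded time intervals.

Since $|\nabla V(u)|\le M|u|$ and $\nabla V$ is locally Lipschitz, interior $L^p$ and Schauder estimates give, for $t\ge1$,
\begin{equation}\label{interior}
(|u_x|+|u_{xx}|+|u_t|)(x,t)\le C\sup_{[x-1,x+1]\times[t-1,t]}|u| .
\end{equation}
They also give compactness \cite[Section~2.2]{OR}. If $t_n\to+\infty$ and $x_n\in\R$, a subsequence of $u(x_n+\cdot,t_n+\cdot)$ converges to a bounded entire solution, locally uniformly together with the derivatives in \eqref{interior}. We call this entire solution a \emph{limit of $u$ at $(x_n,t_n)$}.

\subsection{Admissible parameters and barriers}
Let $c>\clin$. We call parameters $\kappa,b,c_1,c_2,\delta>0$ \emph{admissible} if
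\begin{equation}\label{adm}
b>a,\qquad \kappa+\frac b\kappa<c_1<c<c_2<2\kappa,\qquad D^2V(v)\ge-b\ \text{ for }|v|\le\delta .
\end{equation}
Such parameters exist, because $\kappa+a/\kappa<c$ for $\kappa=c/2$. They remain admissible if $b$ is moved closer to $a$, if $c_1$ and $c_2$ are moved closer to $c$, and if $\delta$ is then taken small enough. Note that $b<c^2/4$ and $\kappa>c/2$. We write
\[
\gamma=2\kappa-c_2>0 .
\]
In the rest of this section, $c$ and admissible parameters are fixed.

\begin{definition}[barrier]
A \emph{barrier} for $u$ is a Lipschitz function $X:[0,+\infty)\to\R$ such that $c_1\le X'\le c_2$ and $|u(x,t)|\le\delta$ whenever $x\ge X(t)$. Given a barrier, we write $P(x,t)=e^{-\kappa(x-X(t))}$.
\end{definition}

\subsection{Bounds to the right of a barrier}
Although \eqref{sys} has no comparison principle, the modulus of a solution can be compared with a scalar supersolution. Let $Q=\{t\ge t_0,\ x\ge X(t)\}$, with $X$ Lipschitz. Let $w:Q\to\R^d$ be bounded for bounded times, let $U\ge0$, and suppose that for some constant $b'$ and some $f\ge0$,
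\[
w\cdot(w_t-w_{xx})\le b'|w|^2+f|w|,\qquad U_t-U_{xx}-b'U\ge f\quad\text{in }Q .
\]
If $|w|\le U$ on the parabolic boundary of $Q$, then $|w|\le U$ in $Q$. This follows from Kato's inequality and the weak maximum principle, in the variable $x-X(t)$. We refer to it as \emph{comparison}. By \eqref{adm}, every barrier satisfies $P_t-P_{xx}-bP\ge0$.

\begin{lemma}[steep part and tail]\label{lem:tail}
If $X$ is a barrier and $|u_0(x)|\le Ke^{-\lambda x}$, then
\[
|u(x,t)|\le\delta P(x,t)+Ke^{-\lambda x+(\lambda^2+b)t}\quad\text{for }x\ge X(t).
\]
\end{lemma}
\begin{proof}
For $x\ge X(t)$ we have $-u\cdot\nabla V(u)\le b|u|^2$. Apply comparison with $b'=b$ and $f=0$.
\end{proof}

At the threshold rate we cannot afford to replace $a$ by $b$. Assume \eqref{hold} and $u_0\not\equiv0$, and fix $\beta\in(0,\sqrt a)$. Let $\alpha\in(0,1)$ be a H\"older exponent of $D^2V$ near $0$, small enough that $(1+\alpha)\beta^2<a$. Set
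\[
z(\cdot,t)=e^{-tD^2V(0)}\,G_t*u_0,\qquad J(x)=\tfrac\beta2e^{-\beta|x|},\qquad S(\cdot,t)=J*Z(\cdot,t).
\]
Then $S>0$, $S_t=S_{xx}+aS$ and $S_{xx}=\beta^2(S-Z)$, and
\begin{equation}\label{S}
|S_x|\le\beta S,\qquad S_t\le(a+\beta^2)S,\qquad (S_x+\beta S)(x,t)=\beta^2\int_0^\infty e^{-\beta y}Z(x+y,t)\,dy .
\end{equation}
Moreover $G_1\le CJ\le C'J*G_1$, so that
\begin{equation}\label{ZS}
|z|\le Z\le CS\quad\text{for }t\ge1 .
\end{equation}

\begin{lemma}[distance to the linearized solution]\label{lem:lin}
If $\delta$ is small enough and $X$ is a barrier, then
\[
|u-z|\le C\,(P+S^{1+\alpha})\quad\text{for }t\ge1,\ x\ge X(t).
\]
\end{lemma}
\begin{proof}
The function $w=u-z$ satisfies $w_t-w_{xx}+D^2V(0)w=N$, where $|N|\le C|u|^{1+\alpha}$. For $x\ge X(t)$ and small $\delta$, this constant can be replaced by a constant $K_V$ depending only on $V$ and $\alpha$. Distinguishing the cases $|u|\ge2|z|$ and $|u|<2|z|$, we get $|u|^{1+\alpha}\le2\delta^\alpha|w|+(2|z|)^{1+\alpha}$ in that region. Hence, for $t\ge1$,
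\[
w\cdot(w_t-w_{xx})\le b'|w|^2+CS^{1+\alpha}|w|,\qquad b'=a+2K_V\delta^\alpha .
\]
On the other hand, by \eqref{S},
\[
(\partial_t-\partial_{xx}-a)S^{1+\alpha}=\alpha\Bigl(a-(1+\alpha)\frac{S_x^2}{S^2}\Bigr)S^{1+\alpha}\ge\eta S^{1+\alpha},\qquad \eta=\alpha\bigl(a-(1+\alpha)\beta^2\bigr)>0 .
\]
Take $\delta$ so small that $b'\le\min(b,a+\eta/2)$. Then every large multiple of $P+S^{1+\alpha}$ is a supersolution.

On the boundary $x=X(t)$ we have $P=1$ and $|w|\le\delta+CS\le C(1+S^{1+\alpha})$. It remains to consider $t=1$. For $0<s\le1$ we have $G_s\le Cs^{-1/2}J$, so \eqref{rough} gives $|u(\cdot,s)|\le Cs^{-1/2}S(\cdot,0)$. Since $\ln S$ is $\beta$-Lipschitz in $x$ and $\alpha<1$, Duhamel's formula yields
\[
|w(\cdot,1)|\le C\int_0^1s^{-(1+\alpha)/2}\,G_{1-s}*S(\cdot,0)^{1+\alpha}\,ds\le CS(\cdot,0)^{1+\alpha}\le CS(\cdot,1)^{1+\alpha}.
\]
The lemma follows by comparison.
\end{proof}

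\subsection{Decrease of pushed profiles}
\begin{lemma}[decrease near the origin]\label{lem:profile}
Let $\phi$ solve \eqref{ode}, with $\phi(\xi)=o(e^{-c\xi/2})$ at $+\infty$ and $|\phi|\le\delta$ on $[\xi_0,+\infty)$. Then $e^{c\xi}|\phi(\xi)|^2$ is nonincreasing on $[\xi_0,+\infty)$. In particular $\phi\cdot\phi'\le-\frac c2|\phi|^2$ there.
\end{lemma}
\begin{proof}
The function $y=e^{c\xi/2}\phi$ satisfies $y''=\frac{c^2}4y+e^{c\xi/2}\nabla V(\phi)$, so $y\cdot y''\ge(\frac{c^2}4-b)|y|^2\ge0$. Thus $|y|^2$ is convex, and it tends to $0$.
\end{proof}

\subsection{Truncated energy in a travelling frame}
\begin{definition}[window]
A \emph{window} for $u$ is a pair $(X,Y)$, where $X$ is a barrier and $Y$ is a Lipschitz function defined for large times, such that $Y-X\to+\infty$ and, for some $K$ and all large $t$,
\begin{equation}\label{window}
|u(x,t)|\le K\bigl(P(x,t)+e^{-\kappa(Y(t)-X(t))}\bigr)\quad\text{for }x\ge X(t).
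\end{equation}
\end{definition}

Given a window and a speed $\sigma\in[c_1,c_2]$, set
\begin{align*}
E_\sigma(t)&=\int_{-\infty}^{Y(t)}e^{\sigma(x-\sigma t)}\Bigl(\tfrac12|u_x|^2+V(u)\Bigr)dx,&
W_\sigma(t)&=e^{\sigma(X(t)-\sigma t)},\\
D_\sigma(t)&=\int_{-\infty}^{Y(t)}e^{\sigma(x-\sigma t)}|u_t+\sigma u_x|^2dx,&
\hat E_\sigma(t)&=E_\sigma(t)/W_\sigma(t).
\end{align*}

\begin{lemma}[properties of the truncated energy]\label{lem:energy}
There exist $t_0$ and $C$ such that, for all $t\ge t_0$ and $\sigma,\sigma'\in[c_1,c_2]$,
\begin{gather}
|E_\sigma'+D_\sigma|\le CW_\sigma e^{-\gamma(Y-X)},\label{balance}\\
|\hat E_\sigma|\le C,\qquad |\hat E_\sigma-\hat E_{\sigma'}|\le C|\sigma-\sigma'| .\label{lip}
\end{gather}
Moreover, if $s\ge t_0+1$ and $|u(x_0,s)|\ge\delta$, then
\begin{equation}\label{two}
(\sigma-\sigma')^2\le C\sum_{\varsigma\in\{\sigma,\sigma'\}}e^{-\varsigma(x_0-\varsigma s)}\int_{s-1}^{s+1}D_\varsigma(t)\,dt .
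\end{equation}
The quantities $t_0$ and $C$ are uniform over any bounded family of solutions for which \eqref{window} holds with the same $X$, $Y$ and $K$, from the same time on.
\end{lemma}
\begin{proof}
Since $u$ is bounded, \eqref{window} holds for all $x$ after increasing $K$. Its right-hand side varies by a bounded factor over the sets appearing in \eqref{interior}. Hence, for large $t$,
\begin{equation}\label{deriv}
|u|+|u_x|+|u_t|\le C\min(1,P)\quad\text{for }x\le Y(t).
\end{equation}
Write $\psi=e^{\sigma(x-\sigma t)}$, $\mathfrak e=\frac12|u_x|^2+V(u)$ and $p=u_t+\sigma u_x$. The function $u_x$ solves a linear parabolic system with bounded coefficients, so $u_{xt}\in L^2_{\rm loc}$, and
\begin{equation}\label{local}
(\partial_t+\sigma\partial_x)(\psi\mathfrak e)=\partial_x(\psi\,u_x\cdot p)-\psi|p|^2 .
\end{equation}
Therefore $E_\sigma'+D_\sigma$ is the value of $\psi\,(u_x\cdot p+(Y'-\sigma)\mathfrak e)$ at $x=Y(t)$. By \eqref{deriv}, its modulus is at most $CW_\sigma e^{(\sigma-2\kappa)(Y-X)}$. This proves \eqref{balance}.

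Next, $\hat E_\sigma=\int_{-\infty}^{Y-X}e^{\sigma y}\mathfrak e(X+y,t)\,dy$, and $|\mathfrak e(X+y,t)|\le C\min(1,e^{-2\kappa y})$. Since $0<c_1\le\sigma\le c_2<2\kappa$, this integral and its derivative in $\sigma$ are bounded. This proves \eqref{lip}.

Finally, suppose that $|u(x_0,s)|\ge\delta$. Since $u_t$ is bounded, there is a fixed $\tau\in(0,1]$ such that $|u(x_0,t)|\ge\delta/2$ for $|t-s|\le\tau$. If $t_0$ is large, \eqref{window} gives $|u(\cdot,t)|\le\delta/4$ on $[Y(t),+\infty)$. Thus $x_0<Y(t)$, and by the Cauchy--Schwarz inequality
\[
\frac{\delta^2}{16}\le\frac1{c_1}\int_{x_0}^{Y(t)}e^{c_1(x-x_0)}|u_x|^2dx .
\]
Now use $(\sigma-\sigma')^2|u_x|^2\le2|u_t+\sigma u_x|^2+2|u_t+\sigma'u_x|^2$, and $e^{c_1(x-x_0)}\le e^{\varsigma(x-x_0)}$ for $x\ge x_0$. Integration over $|t-s|\le\tau$ gives \eqref{two}.
\end{proof}

\section{Proof of the main results}

\subsection{Scheme of the proof}
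We replace the invasion point, which may jump, by a Lipschitz envelope $X$ of the invaded region. The solution is steep on a window $[X,Y]$ of growing width, beyond which the tail may dominate. Convergence to pushed fronts follows once $\hat E_c\to0$ (Proposition \ref{prop:conv}). By \eqref{lip}, it is enough for this to show that
\begin{equation}\label{signs}
\limsup_{t\to+\infty}\hat E_\sigma(t)\le0\le\liminf_{t\to+\infty}\hat E_{\sigma'}(t)
\end{equation}
for speeds $\sigma<c<\sigma'$ arbitrarily close to $c$. In Theorem \ref{thm:main} the window grows linearly and the error in \eqref{balance} is integrable. At the threshold rate it may grow arbitrarily slowly, and a different argument is needed (Proposition \ref{prop:drift}).

\subsection{Envelope of the invaded region}
Let $c>\clin$, and let $u$ be a nonzero solution with $c_+[u]\le c$. Fix admissible parameters, with $\delta$ so small that the closed set
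\[
\Omega=\{(x,s)\in\R\times[0,+\infty):\ |u(x,s)|\ge\delta\}
\]
is nonempty. By \eqref{rough} and the definition of $c_+[u]$, the function $x-\sigma s$ is bounded above on $\Omega$ for each $\sigma>c$. With $\Phi(\tau)=\min(c_1\tau,c_2\tau)$, the maximum
\[
X(t)=\max_{(x,s)\in\Omega}\bigl(x+\Phi(t-s)\bigr)
\]
is therefore attained. We call $X$ the \emph{envelope}. It is a barrier. Since $\Phi(\tau)\le\sigma\tau$ for $\sigma\in[c_1,c_2]$, it satisfies $\limsup X(t)/t\le c$.

Let $(x,s)$ realize the maximum for the time $t$. We have $X(s)\ge x$, and $X(t)\ge X(s)+\Phi(t-s)$ because $c_1\le X'\le c_2$. Hence $x=X(s)$, and
\begin{equation}\label{contact}
|u(X(s),s)|=\delta,\qquad X(s)-\sigma s\ge X(t)-\sigma t\quad\text{for }\sigma\in[c_1,c_2].
\end{equation}
Moreover, $X$ has slope $c_1$ on $[s,t]$ if $s<t$, and slope $c_2$ on $[t,s]$ if $s>t$. We call $s$ a \emph{contact time for $t$}. In particular:
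\begin{equation}\label{peak}
\text{if $c_1<\sigma<c_2$ and $X(t)-\sigma t$ has a local maximum at $t>0$, then }|u(X(t),t)|=\delta .
\end{equation}

\begin{lemma}[the envelope follows a pushed front]\label{lem:gap}
Let $s_n\to+\infty$ be contact times for times $t_n$. Suppose that every limit of $u$ at $(X(s_n),s_n)$ has the form $\phi(x-ct)$, with $\phi(\xi)=O(e^{-\kappa\xi})$. Then $t_n-s_n\to0$, and hence $|u(X(t_n),t_n)|\to\delta$.
\end{lemma}
\begin{proof}
Otherwise there is $\tau>0$ such that, along a subsequence, either $t_n\ge s_n+\tau$ or $t_n\le s_n-\tau$. Then $X(s_n+\tau)=X(s_n)+c_1\tau$ or $X(s_n-\tau)=X(s_n)-c_2\tau$, respectively. A limit profile thus satisfies $|\phi|\le\delta$ on $[-(c-c_1)\tau,+\infty)$ or on $[-(c_2-c)\tau,+\infty)$. Lemma \ref{lem:profile} gives $|\phi(0)|<\delta$, which contradicts \eqref{contact}.
\end{proof}

\subsection{Relaxation and convergence}
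\begin{lemma}[relaxation]\label{lem:relax}
Let $(X,Y)$ be a window such that $\hat E_c(t)\to0$, and let $t_n\to+\infty$. Then every limit of $u$ at $(X(t_n),t_n)$ has the form $\phi(x-ct)$, where $\phi$ is a bounded solution of \eqref{ode} and $\phi(\xi)=O(e^{-\kappa\xi})$. Along the corresponding subsequence, $u(X(t_n)+\cdot,t_n)\to\phi$ uniformly on each half-line $[-L,+\infty)$.
\end{lemma}
\begin{proof}
Fix $T>0$. The ratio $W_c(s)/W_c(t)$ is bounded for $|s-t|\le T$. Integrating \eqref{balance} therefore gives $\int_{t-T}^{t+T}D_c=o(W_c(t))$. Since $Y-X\to+\infty$, every limit satisfies $u_t+cu_x=0$ on $\R^2$. The decay of $\phi$ and the uniformity on half-lines follow from \eqref{window}.
\end{proof}

\begin{proposition}[convergence]\label{prop:conv}
Suppose that $c_+[u]=c$, that $X$ is the envelope, and that $(X,Y)$ is a window such that $\hat E_c(t)\to0$. Then $u$ invades $0$ through pushed fronts at the speed $c$.
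\end{proposition}
\begin{proof}
By \eqref{window}, $\limsup X(t)/t\ge c_+[u]>c_1$. The nondecreasing function $X(t)-c_1t$ thus tends to $+\infty$. By \eqref{contact}, contact times for any sequence $t_n\to+\infty$ also tend to $+\infty$. Lemmas \ref{lem:relax} and \ref{lem:gap} now show that every limit profile $\phi$ of $u(X(t_n)+\cdot,t_n)$ satisfies $|\phi(0)|=\delta$. It is therefore the profile of a pushed front, and $\phi(0)\cdot\phi'(0)\le-c\delta^2/2$ by Lemma \ref{lem:profile}.

Consequently, for large $t$, the last point $\tilde x(t)$ where $|u(\cdot,t)|=\delta$ exists, and $X(t)-\tilde x(t)\to0$. By \eqref{interior}, there is $r>0$ such that $u\cdot u_x\le-c\delta^2/4$ for $|x-X(t)|\le r$ and $t$ large. By the implicit function theorem, $\tilde x$ is $C^1$ for large $t$, and
\[
\tilde x'(t)-c=-\frac{u\cdot(u_t+cu_x)}{u\cdot u_x}\bigl(\tilde x(t),t\bigr).
\]
This tends to $0$ by Lemma \ref{lem:relax}.
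\end{proof}

\subsection{Proof of Theorem \ref{thm:main}, Proposition \ref{prop:lsc} and Corollary \ref{cor:energy}}
\subsubsection{Set-up}
Let $\UU$ be a family of solutions with a common bound $|u_0(x)|\le K\min(1,e^{-\lambda x})$. Define $c_+[\UU]$ in the same way as $c_+[u]$, with $\sup_{u\in\UU}|u|$ in place of $|u|$. This speed is finite by \eqref{rough}. Let $c$ satisfy
\[
c\ge c_+[\UU]\quad\text{and}\quad c>\ctail(\lambda).
\]
After decreasing $\lambda$, we have $\lambda+a/\lambda<c$. Choose admissible parameters such that $c_\lambda:=\lambda+b/\lambda<c$. Choose $c_3>c$ with $\kappa(c_3-c)<\lambda(c-c_\lambda)$. Then move $c_1$ and $c_2$ so close to $c$ that
\[
c_2<c_3,\qquad \kappa(c_3-c_1)\le\lambda(c_1-c_\lambda),\qquad \nu:=\gamma(c_3-c_2)-c_2(c_2-c_1)>0 .
\]
Set $Y(t)=c_3t$. The functions $E_\sigma$ and $D_\sigma$ of a solution then do not depend on the choice of a barrier.

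Let $X$ be any barrier for some $u\in\UU$. For $x\ge X(t)\ge X(0)+c_1t$ we have
\[
e^{-\lambda(x-c_\lambda t)}\le Ce^{-\kappa(c_3-c_1)t}\le Ce^{-\kappa(Y(t)-X(t))}.
\]
By Lemma \ref{lem:tail}, $(X,Y)$ is a window, uniformly over the solutions of $\UU$ having this barrier. For $s\ge t$ we have $W_\sigma(s)\le W_\sigma(t)e^{c_2(c_2-c_1)(s-t)}$ and $Y(s)-X(s)\ge(c_3-c_2)s-X(0)$. Since $\nu>0$, \eqref{balance} gives, for $\sigma\in[c_1,c_2]$ and $t\ge t_0$,
\begin{equation}\label{error}
\int_t^{\infty}|E_\sigma'+D_\sigma|\,ds\le CW_\sigma(t)e^{-\gamma(c_3-c_2)t}\le Ce^{-\nu t}.
\end{equation}
In particular, $E_\sigma(t)$ has a limit $E_\sigma(\infty)\in[-\infty,+\infty)$.

\subsubsection{Sign of the limit energy}
\begin{lemma}[sign of the limit energy]\label{lem:sign}
\begin{enumerate}
\item If $u\in\UU$, $\sigma\in(c_1,c_2]$ and $\sigma>c_+[u]$, then $E_\sigma(\infty)=0$.
\item If $c_1<\sigma<\sigma'<c_+[\UU]$, then $\min(E_\sigma(\infty),E_{\sigma'}(\infty))<0$ for some $u\in\UU$.
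\end{enumerate}
\end{lemma}
\begin{proof}
For the first statement, take $\sigma''$ strictly between $\max(c_1,c_+[u])$ and $\sigma$. For large $B$, the function $B+\sigma''t$ is a barrier for $u$. For this barrier, $|E_\sigma|\le CW_\sigma\to0$.

Suppose that the second statement fails. For large $B$, the function $B+c_2t$ is a barrier for all $u\in\UU$. By \eqref{lip} and \eqref{error}, $\int_{t_0}^\infty(D_\sigma+D_{\sigma'})$ is then bounded uniformly over $\UU$. If $s\ge t_0+1$, $x\ge\sigma's$ and $|u(x,s)|\ge\delta$, inequality \eqref{two} yields
\[
(\sigma-\sigma')^2\le Ce^{-\sigma(x-\sigma's)} .
\]
Hence, for large $B'$, the function $B'+\sigma't$ is a barrier for all $u\in\UU$. Since $c_\lambda<c_1<\sigma'$, Lemma \ref{lem:tail} gives $c_+[\UU]\le\sigma'$, a contradiction.
\end{proof}

\subsubsection{End of the proofs}
\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\UU=\{u\}$ and $c=c_+[u]$, and let $X$ be the envelope. For $\sigma'\in(c,c_2]$, Lemma \ref{lem:sign} and \eqref{error} give $\hat E_{\sigma'}(t)\ge-Ce^{-\gamma(c_3-c_2)t}$. By the same lemma, there are speeds $\sigma<c$, arbitrarily close to $c$, such that $\hat E_\sigma(t)<0$ for large $t$. Thus \eqref{signs} holds, $\hat E_c\to0$, and Proposition \ref{prop:conv} applies.
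\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lsc}]
Let $\UU$ be any subsequence of $(u^n)$. By \eqref{rough} for differences, $u^n\to u$ pointwise, so $c_+[\UU]\ge c_+[u]>\ctail(\lambda)$. Take $c=c_+[\UU]$. The two statements of Lemma \ref{lem:sign} show that, for each $\sigma\in(c_1,c)$, some member of $\UU$ has upper invasion speed at least $\sigma$. The supremum of $c_+[u^n]$ over any subsequence is therefore at least $c_+[u]$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:energy}]
We use three facts from \cite[Sections~1.5 and 2.6]{OR}. A function $v\in H^1_{c_0}$ is $o(e^{-c_0x/2})$ at $+\infty$. It satisfies $\int_y^\infty e^{c_0x}|v'|^2\ge\frac{c_0^2}4\int_y^\infty e^{c_0x}|v|^2$ for every $y$. The solution $w$ starting from $w_0$ stays in $H^1_{c_0}$, and $\mathcal E_{c_0}[w(c_0t+\cdot,t)]$ is nonincreasing.

Suppose that $c_+[w]\le c_0$. The set-up above applies to $\UU=\{w\}$, with $c=c_0$ and the decay rate $c_0/2$. By Lemma \ref{lem:sign} and \eqref{error}, $E_\sigma(t)\ge-Ce^{-\nu t}$ uniformly for $\sigma\in(c_0,c_2]$. By continuity this also holds for $\sigma=c_0$. To the right of $Y(t)$ we have $V(w)\ge-\frac b2|w|^2$, with $b<c_0^2/4$, so the remaining part of the energy is nonnegative. Thus $\mathcal E_{c_0}[w_0]\ge-Ce^{-\nu t}$ for all large $t$, a contradiction.

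Hence $c_+[w]>c_0$. Replace $\lambda$ by $\min(\lambda,c_0/2)$; we still have $\ctail(\lambda)\le c_0$. By Proposition \ref{prop:lsc}, $c_+[u]>c_0$ if $\eps$ is small enough, and Theorem \ref{thm:main} applies.
\end{proof}

\subsection{Control on the drift of the envelope at the threshold rate}
In the next proposition, $m(t)$ stands for the position that the tail would reach on its own.

\begin{proposition}[vanishing of the energy for a slowly growing window]\label{prop:drift}
Let $X$ be the envelope, and suppose that $X(t)/t\to c$. Let $\theta>0$, and let $m$ be a Lipschitz function, defined for large times, with $m'(t)\to c$. If $(X,Y)$ is a window for $Y=X+\theta(X-m)$, then $\hat E_c(t)\to0$.
\end{proposition}
\begin{proof}
Let $\gamma_1=\min(\gamma\theta,c_1)$. Fix $\sigma\in(c_1,c_2)$ with $\sigma\ne c$, and set $\eta=|c-\sigma|/2$ and $\xi_\sigma(t)=X(t)-\sigma t$. Choose $T\ge t_0$ such that $X\ge m$ and $|m'-c|\le\eta$ on $[T,+\infty)$. For $t\ge T$, let
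\[
I(t)=[T,t]\ \text{ if }\sigma<c,\qquad I(t)=[t,+\infty)\ \text{ if }\sigma>c .
\]

\emph{Step 1. There is $B$ such that}
\begin{equation}\label{drift}
\xi_\sigma(s)\le\xi_\sigma(t)+B\quad\text{for all }t\ge T\text{ and }s\in I(t).
\end{equation}
Suppose not. Then there are times $t_n$, and maximum points $s_n$ of $\xi_\sigma$ on $I(t_n)$, such that
\[
h_n:=\xi_\sigma(s_n)-\xi_\sigma(t_n)\to+\infty .
\]
The function $\xi_\sigma$ is Lipschitz. It tends to $+\infty$ if $\sigma<c$, and to $-\infty$ if $\sigma>c$. In both cases it follows that $t_n$, $s_n$ and $|t_n-s_n|$ tend to $+\infty$. Thus $[s_n-1,s_n+1]\subset I(t_n)$ for large $n$, and $|u(X(s_n),s_n)|=\delta$ by \eqref{peak}.

The line $L_n(t)=X(s_n)+\sigma(t-s_n)$ satisfies $L_n\ge X$ on $I(t_n)$. Let $\varsigma$ be a speed strictly between $\sigma$ and $c$, with $c_2|\varsigma-\sigma|\le\gamma_1\eta/2$. We have
\begin{equation}\label{ratio}
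\frac{W_\varsigma(t)}{W_\varsigma(s_n)}=\exp\bigl(\varsigma(X-L_n)(t)+\varsigma(\sigma-\varsigma)(t-s_n)\bigr).
\end{equation}
Since $\gamma_1\le\varsigma$, inequality \eqref{balance} gives, on $I(t_n)$,
\[
\frac{|E_\varsigma'+D_\varsigma|}{W_\varsigma(s_n)}\le Ce^{f_n},\qquad f_n(t)=\varsigma(\sigma-\varsigma)(t-s_n)-\gamma_1(L_n-m)(t).
\]
The derivative $f_n'=\varsigma(\sigma-\varsigma)+\gamma_1(m'-\sigma)$ is at least $\gamma_1\eta/2$ if $\sigma<c$, and at most $-\gamma_1\eta/2$ if $\sigma>c$. In both cases $f_n$ decreases at least linearly on $I(t_n)$ away from $t_n$. In both cases also $(\sigma-\varsigma)(t_n-s_n)\le0$, and $(L_n-m)(t_n)\ge(L_n-X)(t_n)=h_n$. Therefore
\[
\int_{I(t_n)}e^{f_n}\le Ce^{f_n(t_n)}\le Ce^{-\gamma_1h_n}\to0 .
\]

We now bound $E_\varsigma$ at the ends of $I(t_n)$. By \eqref{lip} and \eqref{ratio}, $|E_\varsigma(t_n)|\le Ce^{-\varsigma h_n}W_\varsigma(s_n)$. If $\sigma<c$, the other end is $T$, and $W_\varsigma(s_n)\to+\infty$ because $\varsigma<c$. If $\sigma>c$, the other end is $+\infty$, where $|E_\varsigma|\le CW_\varsigma\to0$ because $\varsigma>c$. Hence
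\[
\frac1{W_\varsigma(s_n)}\int_{I(t_n)}D_\varsigma\to0 .
\]
This holds for two different speeds $\varsigma$, which contradicts \eqref{two} at the point $(X(s_n),s_n)$. Inequality \eqref{drift} is proved.

\emph{Step 2.} Let now $\varsigma\in(c_1,c_2)$, $\varsigma\ne c$, and apply \eqref{drift} with $\sigma=(\varsigma+c)/2$. We obtain
\[
W_\varsigma(s)\le CW_\varsigma(t)e^{-\varsigma|\sigma-\varsigma||t-s|}\quad\text{for }s\in I(t).
\]
Since $Y-X\to+\infty$, \eqref{balance} yields $\int_{I(t)}|E_\varsigma'+D_\varsigma|=o(W_\varsigma(t))$. If $\varsigma<c$, then $E_\varsigma(t)\le E_\varsigma(T)+o(W_\varsigma(t))$ and $W_\varsigma\to+\infty$, so $\limsup\hat E_\varsigma\le0$. If $\varsigma>c$, then $E_\varsigma\to0$, so $\liminf\hat E_\varsigma\ge0$. This is \eqref{signs}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:crit}}
\subsubsection{Sufficiency}
Let $x(t)$ be as in Definition \ref{def:out}, and set $c=\lim x(t)/t$ and $\lambda=\lambda_c$. Then $0<\lambda<\sqrt a$ and $c=\lambda+a/\lambda>2\lambda$. With $q(y)=e^{\lambda y}|u_0(y)|$ and $H(\cdot,t)=G_t*q$, completing the square gives
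\begin{equation}\label{ZH}
Z(x,t)=e^{-\lambda(x-ct)}H(x-2\lambda t,t).
\end{equation}
Since $Z(x(t),t)\to0$, we have $H(x(t)-2\lambda t,t)\le e^{o(t)}$. For $y=(c-2\lambda)t$, the left-hand side is at least $e^{-o(t)}\int_y^{y+1}q$. Thus $\int_y^{y+1}q\le e^{o(y)}$ as $y\to+\infty$, and
\begin{equation}\label{subexp}
\int_\R q(y)e^{-\eps|y|}dy<\infty\quad\text{for every }\eps>0 .
\end{equation}
By \eqref{rough}, $u(x,1)=O(e^{-\lambda'x})$ for every $\lambda'\in(0,\lambda)$. Clearly $c_+[u]\ge c$. If $c_+[u]>c$, Theorem \ref{thm:main} applied from time $1$ gives the conclusion. We may therefore assume that $c_+[u]=c$.

\begin{lemma}[slow variation of $H$]\label{lem:heat}
For all $\eta,B>0$ there is $\nu>0$ such that, for large $t$, for $|x|\le Bt$ and for all $y\in\R$,
\[
H(x+y,t)\le e^{\eta|y|}\bigl(H(x,t)+e^{-\nu t}\bigr),\qquad (|H_x|+|H_t|)(x,t)\le\eta H(x,t)+e^{-\nu t}.
\]
\end{lemma}
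\begin{proof}
Write $H(x+y,t)=\int G_t(r+y)q(x-r)\,dr$, and split the integral at $|r|=\omega t$, where $\omega=\min(\eta,1)$. For $|r|\le\omega t$ and $t$ large,
\[
G_t(r+y)\le e^{\omega|y|/2}G_t(r),\qquad |\partial_rG_t|+|\partial_tG_t|\le\Bigl(\frac\omega2+\frac{\omega^2}4+\frac1{2t}\Bigr)G_t\le\eta G_t .
\]
For $|r|>\omega t$ we have $\frac{(r+y)^2}{4t}\ge\frac\omega2|r+y|-\frac{\omega^2t}4\ge\frac\omega4|r|-\frac\omega2|y|$. Hence, for $t\ge1$,
\[
G_t(r+y)\le e^{\omega|y|/2}e^{-\omega|r|/4},\qquad |\partial_rG_t|+|\partial_tG_t|\le C(1+r^2)e^{-\omega|r|/4}.
\]
In this second region $|x-r|\le(1+B/\omega)|r|$. By \eqref{subexp} with $\eps$ small, the integral of $(1+r^2)e^{-\omega|r|/4}q(x-r)$ over this region is exponentially small in $t$.
\end{proof}

Fix admissible parameters and $\beta\in(\lambda,\sqrt a)$. Take $\delta<\liminf|u(x(t),t)|$, small enough for Lemma \ref{lem:lin}. The envelope satisfies $X(t)\ge x(t)$ for large $t$, so $X(t)/t\to c$. By \eqref{ZH} and Lemma \ref{lem:heat} with $\eta<\lambda$,
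\[
Z(X(t),t)\le Z(x(t),t)+e^{-\lambda(x(t)-ct)-\nu t}\to0 .
\]
Let $\rho$ be the least concave majorant of $t\mapsto\sqrt t+\lambda|X(t)-ct|$ on $[0,+\infty)$. Then $\rho(t)=o(t)$ and $\rho'(t)\to0$. Set
\[
\zeta(t)=H(X(t)-2\lambda t,t)+e^{-\rho(t)},\qquad m(t)=ct+\frac1\lambda\ln\zeta(t).
\]
For every $\nu>0$ we have $e^{-\nu t}=o(e^{-\rho(t)})$. Lemma \ref{lem:heat} therefore gives $\zeta'/\zeta\to0$, that is, $m'\to c$. Moreover
\[
e^{-\lambda(X-m)}=Z(X(t),t)+e^{-\rho(t)-\lambda(X(t)-ct)}\to0,
\]
so $X-m\to+\infty$.

Now take $\eta<\min(\lambda,\beta-\lambda)$. By \eqref{ZH} and Lemma \ref{lem:heat}, for large $t$ and all $y\in\R$,
\[
Z(X(t)+y,t)\le e^{-\lambda y+\eta|y|}\,e^{-\lambda(X-m)} .
\]
Convolution with $J$ gives $S(x,t)\le Ce^{-\lambda(X-m)}$ for $x\ge X(t)$. By \eqref{ZS} and Lemma \ref{lem:lin},
\[
|u|\le C\bigl(P+e^{-\lambda(X-m)}\bigr)\quad\text{for }x\ge X(t).
\]
Thus $(X,Y)$ is a window for $Y=X+\frac\lambda\kappa(X-m)$. Propositions \ref{prop:drift} and \ref{prop:conv} give conclusion 1.

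\subsubsection{Necessity}
Let $u$ invade $0$ through pushed fronts at a speed $c>\clin$, and assume \eqref{cone}. Fix admissible parameters and $\beta\in(0,\sqrt a)$ such that $\beta+a/\beta<c_1$. Take $\delta$ small enough for Lemma \ref{lem:lin}.

The set of limit profiles in Definition \ref{def:inv} is compact for uniform convergence on half-lines. So there is $L>0$ such that all of them satisfy $|\phi|\le\delta/2$ on $[L,+\infty)$. After increasing $L$, \eqref{rough} shows that there is a barrier $X$ equal to $\tilde x+L$ for large $t$. By Lemma \ref{lem:profile},
\[
|u(X(t)+y,t)|\le\delta e^{-cy/2}+o(1)\quad\text{as }t\to+\infty,\text{ uniformly for }y\ge0 .
\]
By \eqref{cone}, $u_0\cdot v_1\ge\eta_0|u_0|-Ce^{-\sqrt a\,x}$ on $\R$. Since $z\cdot v_1=e^{at}G_t*(u_0\cdot v_1)$, it follows that
\[
|z(x,t)|\ge\eta_0Z(x,t)-Ce^{-\sqrt a\,(x-\clin t)} .
\]
Combining these two bounds with Lemma \ref{lem:lin} and $\kappa>c/2$, we get, uniformly for $y\ge0$,
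\begin{equation}\label{Zbound}
Z(X(t)+y,t)\le C\bigl(e^{-cy/2}+S(X(t)+y,t)^{1+\alpha}\bigr)+o(1).
\end{equation}

We claim that $S(X(t),t)\to0$. Suppose instead that $S(X(t_n),t_n)\ge\eps_1>0$, with $t_n\to+\infty$. Let $\eps\in(0,\eps_1)$ and $y_\eps=\beta^{-1}\ln(\eps_1/\eps)$. By \eqref{S}, $S(X(t_n)+y_\eps,t_n)\ge\eps$. Since $u_0\to0$ at $+\infty$, so does $S$, uniformly on bounded time intervals. The function $x-c_1s$ therefore attains its maximum over the set $\{S(x,s)\ge\eps,\ 1\le s\le t_n\}$ at some point $(x_n,s_n)$, and
\[
x_n-c_1s_n\ge X(t_n)-c_1t_n+y_\eps\to+\infty .
\]
It follows that $s_n\to+\infty$. Since $X'\ge c_1$, it also follows that $x_n\ge X(s_n)+y_\eps$.

By maximality, $S(x_n,s_n)=\eps$, $S(\cdot,s_n)\le\eps$ on $[x_n,+\infty)$, and $S(x_n-c_1h,s_n-h)\le\eps$ for small $h>0$. Hence $S_t+c_1S_x\ge0$ at $(x_n,s_n)$. Using \eqref{S} and then \eqref{Zbound}, we find
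\[
\Bigl(\beta-\frac{a+\beta^2}{c_1}\Bigr)\eps\le(S_x+\beta S)(x_n,s_n)\le\beta\sup_{x\ge x_n}Z(x,s_n)\le C\Bigl(\Bigl(\frac\eps{\eps_1}\Bigr)^{c/(2\beta)}+\eps^{1+\alpha}\Bigr)+o(1),
\]
where $C$ does not depend on $\eps$. The factor on the left is positive, and $c>2\beta$. Letting $n\to+\infty$ and then $\eps\to0$ gives a contradiction. The claim is proved.

By \eqref{S} and \eqref{ZS}, $Z(\tilde x(t)+y,t)\to0$ uniformly for bounded $y$. The limit profiles form a compact set of nonzero functions, so we can choose $x(t)=\tilde x(t)+O(1)$ with $\liminf|u(x(t),t)|>0$. Thus $u$ outruns its linear majorant, along a path of speed $c$. The last assertion of conclusion 2 is \eqref{subexp}. Theorem \ref{thm:crit} is proved.\qed

\subsection{Proof of Theorem \ref{thm:exp}}
If $c_+[u]>c=\ctail(\lambda)$, Theorem \ref{thm:main} applies. Assume from now on that $c_+[u]\le c$. Let $\alpha$ be a H\"older exponent of $D^2V$ near $0$. Decrease $\lambda_1$ so that $\lambda<\lambda_1<\min(\sqrt a,(1+\alpha)\lambda)$; then $\lambda_1+a/\lambda_1<c$. Fix admissible parameters such that $\lambda_1+b/\lambda_1<c$, with $\delta$ small. Let $X$ be the envelope, and set
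\[
\hat x(t)=\max(X(t),ct).
\]
This is a barrier, and $\hat x(t)-ct=o(t)$.

\subsubsection{Subtracting the tail}
The characteristic exponents of the operator $\partial_\xi^2+c\partial_\xi-D^2V(0)$ are real and lie outside $(-a/\lambda,-\lambda)$, an interval which contains $-\lambda_1$. This operator thus has a right inverse on the space of continuous functions on $[\xi_0,+\infty)$ with the norm $\sup e^{\lambda_1\xi}|\cdot|$, which is bounded independently of $\xi_0$. For large $\xi_0$, the contraction principle gives a solution $\varphi$ of \eqref{ode} on $[\xi_0,+\infty)$, with bounded derivatives, such that
\[
\varphi(\xi)=A_1e^{-\lambda\xi}+O(e^{-\lambda_1\xi}).
\]
Extend $\varphi$ to a $C^2$ function on $\R$ which vanishes near $-\infty$. Then $g=\varphi''+c\varphi'-\nabla V(\varphi)$ has compact support. Below, $\varphi$ and $g$ are evaluated at $x-ct$.

The function $z^\perp(x,t)=e^{-\lambda x}e^{t(\lambda^2-D^2V(0))}(A-A_1)$ solves the linearized system. Choose $\nu>0$ so small that
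\[
|z^\perp|\le|A|e^{-\lambda(x-ct)-\nu t}\quad\text{and}\quad\nu<\lambda_1c-\lambda_1^2-b .
\]
For a large constant $L$, on the region $x\ge\hat x(t)+L$ we have $g=0$, $|u|\le\delta$ and $|\varphi|+|z^\perp|\le\delta$. There, $r=u-\varphi-z^\perp$ satisfies
\[
r_t-r_{xx}=-\bigl[\nabla V(u)-\nabla V(\varphi+z^\perp)\bigr]-\bigl[\nabla V(\varphi+z^\perp)-\nabla V(\varphi)-D^2V(0)z^\perp\bigr].
\]
The second bracket has modulus at most $C(|\varphi|+|z^\perp|)^\alpha|z^\perp|\le CU_1$, where $U_1=e^{-\lambda_1(x-ct)-\nu t}$. Hence $r\cdot(r_t-r_{xx})\le b|r|^2+CU_1|r|$. Moreover, $(\partial_t-\partial_{xx}-b)U_1$ is a positive multiple of $U_1$, and $r(x,0)=O(e^{-\lambda_1x})$. Comparison gives $|r|\le C(e^{-\kappa(x-\hat x)}+U_1)$. Therefore $w=u-\varphi$ satisfies
\begin{equation}\label{w}
|w(x,t)|\le C\bigl(e^{-\kappa(x-\hat x(t))}+e^{-\nu t}\bigr)\quad\text{for }x\ge\hat x(t).
\end{equation}

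\subsubsection{Relative energy}
Set $\hat Y(t)=\hat x(t)+\nu t/\kappa$. For $x\ge\hat x+L$, the function $w$ solves a linear system $w_t-w_{xx}=\mathcal B(x,t)w$, whose coefficient is bounded and, by \eqref{hold}, uniformly H\"older continuous. So \eqref{w} and Schauder estimates give, for large $t$,
\[
|w|+|w_x|+|w_t|\le C\min\bigl(1,e^{-\kappa(x-\hat x)}\bigr)\quad\text{for }x\le\hat Y(t).
\]
Consider
\[
F(t)=\int_{-\infty}^{\hat Y(t)}e^{c(x-ct)}\mathfrak f\,dx,\qquad \mathfrak f=\tfrac12|w_x|^2+V(\varphi+w)-V(\varphi)-\nabla V(\varphi)\cdot w-g\cdot w .
\]
We have $p:=u_t+cu_x=w_t+cw_x=w_{xx}+cw_x-\nabla V(\varphi+w)+\nabla V(\varphi)+g$. Identity \eqref{local} therefore holds for $\sigma=c$, with $\mathfrak f$ and $w_x$ in place of $\mathfrak e$ and $u_x$. As in Lemma \ref{lem:energy}, writing $D(t)=\int_{-\infty}^{\hat Y}e^{c(x-ct)}|p|^2dx$, we obtain
\[
|F|\le Ce^{c(\hat x-ct)},\qquad |F'+D|\le Ce^{c(\hat x-ct)}e^{-\gamma\nu t/\kappa}.
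\]
The last term is integrable in time. Hence either $\int^\infty D<\infty$, or $F\to-\infty$.

\subsubsection{Convergence}
We claim that, in both cases and for all $t_n\to+\infty$, every limit of $u$ at $(\hat x(t_n),t_n)$ has the form $\phi(x-ct)$. If $\int^\infty D<\infty$, this follows from $\hat x(t)\ge ct$. If $F\to-\infty$, then $\hat x(t)-ct\to+\infty$, and $\hat x=X$ for large $t$. Since $X(t)-ct=o(t)$, \eqref{w} then gives
\[
|u|\le C\bigl(e^{-\kappa(x-X)}+e^{-\lambda(X-ct)}\bigr)\quad\text{for }x\ge X(t).
\]
The claim follows in this case from Proposition \ref{prop:drift}, with $m(t)=ct$ and $\theta=\lambda/\kappa$, and from Lemma \ref{lem:relax}.

Pass to a subsequence along which such a limit exists and $\hat x(t_n)-ct_n\to\ell\in[0,+\infty]$. By \eqref{w}, the convergence of $u(\hat x(t_n)+\cdot,t_n)$ to $\phi$ is uniform on half-lines. If $\ell$ is finite, \eqref{w} gives $\phi(\xi)=\varphi(\xi+\ell)+O(e^{-\kappa\xi})$. Since $\kappa>\lambda$, $\phi$ is the profile of a front with the stated asymptotics.

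If $\ell=+\infty$, then $\phi(\xi)=O(e^{-\kappa\xi})$, and it remains to show that $\phi\ne0$. Let $s_n$ be contact times for $t_n$. By \eqref{contact}, $X(s_n)-cs_n\ge X(t_n)-ct_n\to+\infty$. Thus $s_n\to+\infty$ and $\hat x(s_n)=X(s_n)$ for large $n$, and what we have just proved applies to the sequence $(s_n)$ as well. Lemma \ref{lem:gap} gives $|\phi(0)|=\delta$, so $\phi$ is the profile of a pushed front.

In all cases $\phi\neq0$, which shows that $c_+[u]=c$. Finally, if no pushed front has a speed greater than or equal to $c$, then alternative 2 holds and $\hat x(t)-ct$ is bounded. This gives the last assertion. Theorem \ref{thm:exp} is proved.\qed

\appendix
\section{The threshold rate in Fisher's model}\label{app}
For $k>1$, consider the scalar equation
\[
u_t=u_{xx}+f(u),\qquad f(u)=u(1-u)(1+2k^2u),
\]
for which $a=1$ and $\clin=2$. Its pushed front with values in $(0,1)$ has speed $c=k+1/k$ and profile $\phi(\xi)=(1+e^{k\xi})^{-1}$, see \cite{HR}. Here $\lambda_c=1/k$. As $k\to+\infty$, the rate $c/2$ required by \eqref{OR} tends to infinity, while the rate required by Theorem \ref{thm:main} tends to zero. At the rate $1/k$, both behaviours occur for arbitrarily small $\eps>0$.

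First let $u_0=\min(1,\phi+\eps e^{-x/k})$, so that $0\le u\le1$. A front of speed $c$ with values in $[0,1]$ lies on the one-dimensional unstable manifold of the state $1$, and is thus a translate of $\phi$. In alternative 2 of Theorem \ref{thm:exp}, we must therefore have $\hat x(t)-ct\to+\infty$ and $\liminf u(\hat x(t),t)>0$. Since $Z\le Ce^{-(x-ct)/k}$, the solution then outruns its linear majorant. In either alternative, it invades $0$ through pushed fronts.

Now let $u_0=\phi-\eps\min(1,e^{-x/k})$. Since $f(u)\ge u$ for $u\le0$, the scalar comparison principle gives
\[
-\eps e^{-(x-ct)/k}\le u(x,t)\le\phi(x-ct).
\]
Any path along which $|u|$ stays away from $0$ thus satisfies $x(t)\le ct+C$. On the other hand $|u_0|\ge\frac\eps2e^{-x/k}-Ce^{-x}$, so that
\[
Z(x,t)\ge\tfrac\eps2e^{-(x-ct)/k}-Ce^{-(x-2t)} .
\]
Hence $u$ does not outrun its linear majorant. Condition \eqref{cone} holds with $v_1=-1$. By Theorem \ref{thm:crit}, $u$ does not invade $0$ through pushed fronts at any speed greater than $\clin$, although $c_+[u]=c=\ctail(1/k)$ by the bounds above and Theorem \ref{thm:exp}.

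\end{document}
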